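\documentclass[final]{siamltex}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Conjecture}{Conjecture}[section]
\newcommand{\two}{\mathbb{F}_2}
\newcommand{\four}{\mathbb{F}_4}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\renewcommand{\emptyset}{\varnothing}

\title{Nullity and Quaternary Representability of Vertex-Flip-Safe Delta-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermitian matrices over GF(4) give delta-matroids that remain
delta-matroids under all pivots and loop complementations. We determine
when the converse holds for prime (3-connected) delta-matroids of large
nullity: such a vf-safe delta-matroid is Hermitian iff it avoids three
explicit types of minors, on six or seven elements. The same
characterization holds, without any condition on nullity, when there is
a triangle. For matroids only finitely many 3-connected exceptions to
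the converse exist. We show that for delta-matroids there are at least
$2^{n^2/2-O(n)}$ prime exceptions on $n$ elements.
\end{abstract}

\section{Introduction}
In this paper a \emph{set system} $M$ over a finite set $V$ is a nonempty
family of subsets of $V$, called \emph{feasible}. For $v\in V$, the
\emph{pivot} $M*v$ toggles $v$ in each feasible set, and \emph{loop
complementation} $M+v$ toggles the feasibility of $X\cup\{v\}$ for each
feasible $X\not\ni v$. Sequences of these operations produce the
\emph{twisted duals} of $M$. If we may also remove an element together
with the feasible sets containing it, provided some feasible set remains,
then we obtain the \emph{3-minors} of $M$. Brijder and Hoogeboom
\cite{BH} call $M$ \emph{vf-safe} if all its twisted duals are
delta-matroids. They show that $d_M$, the least size of a feasible set,
generalizes the nullity of a matrix. We write $\nu(M)$ for the largest
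value of $d_N$ over the twisted duals $N$ of $M$.

Call $M$ \emph{Hermitian} if, up to pivots, its feasible sets index the
nonsingular principal submatrices of a Hermitian matrix over $\four$.
This class contains the binary delta-matroids and the quaternary
matroids, and all its members are vf-safe \cite{BHquat}. The basic
question about vf-safety is how far the converse holds. For matroids it
nearly holds. Five of the seven excluded minors for quaternary matroids
\cite{GGK} are not vf-safe \cite{BH}, so by \cite{GOVW} only finitely many
3-connected vf-safe matroids are not quaternary.

To state our results we need three notions. A partition $(A,B)$ of $V$
with $|A|,|B|\ge2$ is a \emph{split} if the $2^A\times 2^B$ matrix
recording the feasibility of $X\cup Y$ has rank at most two over $\two$.
We call $M$ \emph{prime} if $|V|\geq4$ and there is no split; for matroids
this is 3-connectivity. We say that $M$ \emph{has a triangle} if, for some
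twisted dual $N$, the matroid $\max(N)$ of maximal feasible sets has a
circuit of size three. Finally, consider the following families of
subsets of $\{a,b,c\}$:
\[
\begin{array}{lll}
e_1=\{a,b,c,bc,abc\}, & e_2=\{a,b,c,ac,abc\}, & e_3=\{a,b,c,ab,abc\},\\
e_4=\{a,b,c,ab,ac,bc\}, & e_5=\{ab,ac,bc\}, & e_6=\{ab,ac,bc,abc\}.
\end{array}
\]
Write $+$ for symmetric difference of families. A function $F$ from the
subsets of $\{1,\dots,m\}$ to such families defines a set system with
feasible sets $X\cup Z$, $X\in F(Z)$. \emph{Type I} has $m=3$, with
$F(Z)=e_5$ for odd $|Z|$, and with the values $e_5+e_1,\dots,e_5+e_4$ on
the four even sets. \emph{Types II and III} have $m=4$:
\[
\setlength{\arraycolsep}{3.2pt}
\begin{array}{c|cccccccccccc}
Z&\emptyset&1,2&3,4&12&34&13&24&14&23&123,134&124,234&1234\\ \hline
\mathrm{II}&e_5+e_6&e_5&e_6&e_6&e_5&e_1&e_1&e_2&e_2&e_3&e_3&0\\
\mathrm{III}&e_5+e_6&e_5&e_6&e_6&e_5&e_1&e_2&e_3&e_4&e_2&e_1&e_1+e_2
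\end{array}
\]
An \emph{obstruction} is a set system obtained from one of these three by
permuting $e_1,\dots,e_6$ arbitrarily and taking a twisted dual, up to
isomorphism. Our main result is the following.

\medskip
{\scshape Theorem~\ref{thm:main}.}
\begin{em}
There is a constant $k$ such that the following holds. Let $M$ be a prime
vf-safe delta-matroid that has a triangle or satisfies $\nu(M)\ge k$. Then
$M$ is Hermitian iff no 3-minor of $M$ is an obstruction.
\end{em}
\medskip

Every matroid with at least $2k$ elements satisfies $\nu\ge k$. So does
every sufficiently large vf-safe delta-matroid that avoids, as a 3-minor,
one member of a single sequence of Hermitian delta-matroids
(Corollary~\ref{cor:H}). Theorem~\ref{thm:main} is thus a counterpart for
delta-matroids of the theorems of \cite{GGK,GOVW}, neither of which is
used in its proof. Sporadic excluded minors such as $P_8$ play no role in
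it, a phenomenon studied for matroids in \cite{HMZ}. In contrast to the
case of matroids, the obstructions do not disappear in large
delta-matroids.

\medskip
{\scshape Theorem~\ref{thm:family}.}
\begin{em}
On $n$ elements there are at least $2^{n^2/2-O(n)}$ prime vf-safe
delta-matroids that are not Hermitian, and they can be chosen with $\nu$
tending to infinity.
\end{em}
\medskip

Hence vf-safe delta-matroids cannot be assembled along splits from
Hermitian ones and finitely many others.

We use two earlier results throughout: the excluded 3-minor for vf-safety
found by Bonin, Chun and Noble \cite{BCN}, and the description of
Hermitian determinantal polynomials by Al Ahmadieh and Vinzant \cite{AV}.
Small delta-matroids that have no symmetric or skew-symmetric
representation over any field, a different question, are determined in
\cite{NW}.

Three things are not settled here. We do not treat prime delta-matroids
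that have both small $\nu$ and no triangle. We do not claim that the list
of obstructions is irredundant. We do not describe all vf-safe
delta-matroids that contain an obstruction. The constant $k$ comes from
Ramsey's theorem.

\section{Set Systems as Multilinear Forms}\label{sec:forms}
Let $P=\{0,1,\infty\}$ stand for the vectors $(0,1),(1,1),(1,0)$ of
$\two^2$. A \emph{form} on $V$ is a polynomial that is linear and
homogeneous in $(x_v,y_v)$ for each $v\in V$. Coefficients lie in $\two$
unless stated otherwise. We usually put $y_v=1$, so that evaluating at
$v=\infty$ extracts the coefficient of $x_v$. A \emph{line} of $P^V$ is
obtained by fixing all coordinates but one. Forms are precisely the
functions on $P^V$ that sum to zero on each line. Fixing some coordinates
gives a \emph{face} of $P^V$, and of a form; fixing one gives a
\emph{facet}. For $U\subseteq V$, the \emph{$U$-value} of $f$ at
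$T\in P^{V\setminus U}$ is the form on $U$ obtained by fixing $T$.

We identify $M$ with $f=\sum_{X\in M}\prod_{v\notin X}x_v$. Pivot on $v$
exchanges the values $0$ and $\infty$ of $v$, and loop complementation
exchanges $0$ and $1$. So taking a twisted dual means \emph{relabelling}
the three values of each variable, and the 3-minors are the nonzero faces
up to relabelling. This is the viewpoint of tight 3-matroids
\cite{Bouchet,BHinter}. Note that $\nu(M)$ is the largest Hamming distance
from a point of $P^V$ to $\supp f$.

A nonzero form on three variables is a pencil of $2\times2$ matrices.
Either it has a linear factor, or its determinant is a nonzero square
(\emph{type W}, equivalent to $x_1+x_2+x_3$), a product of two independent
linear forms (\emph{type S}, equivalent to $x_1x_2x_3+1$), or irreducible
(\emph{type H}). A form is \emph{safe} if it has no face of type S.

\begin{proposition}[{\cite[Theorem~4.4]{BCN}}]
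A set system is a vf-safe delta-matroid iff its form is safe.
\end{proposition}

An assignment of values to some variables is \emph{dependent} if the
corresponding face of $f$ is zero, and a \emph{circuit} if it is minimally
so. For safe $f\ne0$, the dependent subsets of any one point of $P^V$ are
those of a matroid: for the point $(0,\dots,0)$ this matroid is $\max(M)$.
A triangle is a circuit of size three.

Call a nonempty set $S\subseteq P^V$ \emph{thick} if no line meets it in
exactly one point. The support of a nonzero, possibly vector-valued, form
is thick. Two points of a line are \emph{adjacent}. For supports of forms,
the first parts of the next lemma are familiar from the theory of Latin
trades \cite{KP}.

\begin{lemma}\label{lem:thick}
Any two thick sets meet. Each thick set is connected, and a vector-valued
form that vanishes on it is zero. Two distinct nonzero forms are linearly
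independent on some line.
\end{lemma}
\begin{proof}
A thick set meets at least two of the three facets of a variable, and
these intersections are thick. So the first claim follows by induction.
The second follows because components and supports are thick. If $e\neq0$
and $e'$ are dependent on every line, then $e'$ is constant on the
connected set $\supp e$, and so $e'\in\{0,e\}$.
\end{proof}

\begin{lemma}\label{lem:unsafe}
Let $e,e'$ be distinct nonzero forms on a set disjoint from $D$. The
following forms are not safe:
\begin{enumerate}
\item $e\pi+e'\pi'$, where $\pi,\pi'$ are forms on $D$ that are products of
linear factors and differ in at least two of these factors;
\item $eX+e'$, where $X$ is a form on $D$ with a monomial of degree at
least two.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict $e,e'$ to a line on which they are independent. In (1), keep two
variables in which $\pi,\pi'$ differ, and fix each other one so that
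neither product vanishes. In (2), keep two variables $u,v$ of that
monomial, and give the others finite values so that $x_ux_v$ has
coefficient $1$. The determinant is then $e(e\det X+e')$. Both faces have
type S.
\end{proof}

The \emph{Rayleigh difference} $\Delta_{uv}$ of $f$ is the determinant of
$f$ viewed as a $2\times2$ matrix in the variables $u,v$. It is
homogeneous of degree two in each other variable. Any such polynomial is
determined by its values at points with coordinates in $P$. By
definition, $f$ is safe iff every nonzero $\Delta_{uv}$ has thick support.
If $f(T)=1$, let $G_T$ be the graph on $V$ whose edges are the pairs with
$\Delta_{uv}(T)=1$. The next lemma is a version of a result of
\cite{Bouchet}.

\begin{lemma}\label{lem:graph}
A safe form $f$ is a product of forms on the components of $G_T$, and
$\Delta_{uv}\ne0$ iff $u,v$ lie in the same component.
\end{lemma}
\begin{proof}
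Let $T=(\infty,\dots,\infty)$, and let $(A,B)$ be a partition with no edges
across. Let $f_A,f_B$ be the faces through $T$ on $A$ and on $B$. If
$f\ne f_Af_B$, pass to a minimal face through $T$ where they differ. There
$f=f_Af_B+1$, both parts are nonempty, and one has at least two variables.
This contradicts Lemma~\ref{lem:unsafe}(2). For the last claim, unique
factorization shows that $\Delta_{uv}=0$ iff $u,v$ lie in different
irreducible factors of $f$.
\end{proof}

\section{Rayleigh Differences and Splits}\label{sec:rayleigh}
Write $\four=\{0,1,\omega,\bar\omega\}$, and let conjugation act on
coefficients. A \emph{norm} is a polynomial $g\bar g$ with $g$ a form over
$\four$. The form of a Hermitian matrix $A$ is
$\det(A+\mathrm{diag}(x))$. Al Ahmadieh and Vinzant \cite{AV} prove, for
any field with an automorphism of order two, that a multiaffine polynomial
over the fixed field whose coefficient of $\prod x_v$ is $1$ has this shape
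iff each of its Rayleigh differences equals some $g\bar g$. After a pivot
we obtain the following.

\begin{proposition}[\cite{AV}]\label{prop:AV}
A nonzero form is Hermitian iff every $\Delta_{uv}$ is a norm.
\end{proposition}

In particular, 3-minors of Hermitian forms are Hermitian and safe.

\begin{lemma}\label{lem:blocks}
Let $f$ be safe and $\Delta_{uv}\ne0$. If an irreducible factor $q$ of
$\Delta_{uv}$ over $\two$ has degree one in some variable, then $q^2$
divides $\Delta_{uv}$.
\end{lemma}
\begin{proof}
Write $\Delta_{uv}=qp$, where $q=q_1x_w+q_0$ and $p=p_1x_w+p_0$. By safety,
$q$ and $p$ are dependent on every line in direction $w$. So
$q_1p_0+q_0p_1$ vanishes at all points. It has degree two in each
variable, hence is zero. As $q_0,q_1$ are coprime, $q$ divides $p$.
\end{proof}

Thus $\Delta_{uv}\neq0$ is a product of \emph{blocks} on disjoint sets of
variables. Each block has degree two in each of its variables, and is
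either irreducible or the square of an irreducible form. A block is
\emph{bad} if it is irreducible over $\four$. All other blocks are norms,
so $\Delta_{uv}$ is a norm iff it has no bad block. We call $(u,v,w)$ a
\emph{bad triple} if $w$ is a variable of a bad block of $\Delta_{uv}$.

This notion is symmetric. Indeed, let $K$ be the field of rational
functions over $\four$ in the remaining variables. By Gauss's lemma, the
triple is not bad iff $\Delta_{uv}$ has a zero $w\in\mathbb P^1(K)$. This
happens iff some values $v,w\in\mathbb P^1(K)$ make $f$ vanish identically
in $u$, a condition symmetric in $v$ and $w$. Also, a triple that is bad
in a face of $f$ is bad in $f$, since restrictions of norms are norms.

Let $q$ be a bad block of $\Delta_{ay}$, with set of variables $J$, and let
$L$ be the field of fractions of the polynomial ring on $J$ modulo $q$.
For degree reasons, no nonzero form is divisible by $q$. Over $L$ we have
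$\Delta_{ay}=0$, so $f=\alpha\beta$, where $\beta$ is the irreducible
factor containing $y$, and $\alpha$ contains $a$. Let $B$ consist of $J$
and the variables of $\beta$. The span $\Sigma$ of the $B$-values of $f$
is the \emph{pencil} of $(f,a,y,q)$. A form \emph{has values in $\Sigma$}
if its $B$-values lie in $\Sigma$.

\begin{lemma}\label{lem:pencil}
In this situation the following hold.
\begin{enumerate}
\item $\dim\Sigma=2$.
\item If $u$ is a variable of $\alpha$ and $v$ one of $\beta$, then $q$
divides $\Delta_{uv}$.
\item Let $f'$ be safe with values in $\Sigma$, and let $a'\notin B$ satisfy
$\Delta_{a'y}(f')\ne0$. Then $q$ is a bad block of $\Delta_{a'y}(f')$, and
the pencil of $(f',a',y,q)$ is $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_1$ and $I_2$ be the variables of $\alpha$ and $\beta$ other than $a$
and $y$. For $T\in P^{I_1}$ and $U\in P^{I_2}$, let $N(T,U)$ be the matrix
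of $f$ with rows indexed by $a$ and columns by $y$; its entries are forms
on $J$. Modulo $q$ it equals $\alpha(T)\beta(U)^{t}$. Choose $T_0$ such
that $S=\{U\mid\det N(T_0,U)=q\}$ is nonempty. Then $S$ is thick.

Let $U\in S$. The entries of $N(T,U)\,\mathrm{adj}\,N(T_0,U)$ vanish modulo
$q$ and have the same degrees as $q$. Hence $N(T,U)=C\,N(T_0,U)$ for a
matrix $C$ over $\two$, and $\alpha(T)=C\alpha(T_0)$. The two entries of
$\alpha(T_0)$ are independent over $\two$, since otherwise a combination
of the rows of $N(T_0,U)$ would vanish. So $C$ does not depend on $U$. By
Lemma~\ref{lem:thick}, $N(T,U)=C\,N(T_0,U)$ for all $U$. This proves (1).

Part (2) holds because $\Delta_{uv}=0$ over $L$. For (3), each member of
$\Sigma$ is an $L$-multiple of $\beta$, so $f'=\alpha'\beta$ over $L$. Thus
$q$ divides $\Delta_{a'y}(f')$, and $f'$ yields the same set $B$. Now apply
(1) to $f'$.
\end{proof}

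\begin{corollary}\label{cor:allbad}
If a prime safe form is not Hermitian, then all its triples are bad.
\end{corollary}
\begin{proof}
Some $\Delta_{ay}$ has a bad block. Suppose that $J\ne V\setminus\{a,y\}$.
After exchanging $a$ and $y$ if necessary, $I_1\ne\emptyset$, and then
$(V\setminus B,B)$ is a split. So whenever a triple is bad, so is each
triple sharing two elements with it.
\end{proof}

\section{Triangles}\label{sec:triangles}
Let $f$ be safe, and let $C$ be a circuit, labelled so that all its values
are $\infty$. Setting one element of $C$ to $0$ and the others to $\infty$
gives a nonzero form $\lambda$ on $V\setminus C$. It does not depend on the
element: if $u,v\in C$ give $\lambda_u,\lambda_v$, then
$\lambda_u\lambda_v$ is the Rayleigh difference $\Delta_{uv}$ of a face,
and Lemma~\ref{lem:blocks} gives $\lambda_u=\lambda_v$.

The aim of this section is the following result.

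\begin{theorem}\label{thm:triangle}
No obstruction is Hermitian. If $f$ is safe, $\{a,b,c\}$ is a circuit, and
no face of $f$ is an obstruction, then $\Delta_{ab}$ is a nonzero norm.
\end{theorem}

Let $f$ be safe with circuit $\{a,b,c\}$. Put $R=V\setminus\{a,b,c\}$ and
$\sigma=x_ax_b+x_ax_c+x_bx_c$. Then
\[
f=\lambda\sigma+A_ax_a+A_bx_b+A_cx_c+\mu,\qquad
\Delta_{ab}=\lambda^2x_c^2+\lambda hx_c+Q,
\]
where all coefficients are forms on $R$, and
\[
h=A_a+A_b+A_c,\qquad Q=A_aA_b+\lambda\mu .
\]
Let $F(T)$ be the $\{a,b,c\}$-value at $T\in P^R$, and let $S=\supp h$. We
also regard $h$ and $Q$ as functions of this value. As forms, the families
of the introduction are
\[
e_1=\sigma+x_a+1,\quad e_2=\sigma+x_b+1,\quad e_3=\sigma+x_c+1,\quad
e_4=\sigma+e_5,
\]
with $e_5=x_a+x_b+x_c$ and $e_6=e_5+1$. They are the six values with
$h=Q=1$, and their only linear relation is $e_1+\dots+e_6=0$. The nonzero
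values with $h=0$ are the fifteen sums $e_i+e_j$, which we write as pairs
$\{i,j\}$. With $\tau$ the indicator function of $\{1,2,5\}$, one checks that
\begin{equation}\label{eq:Q}
Q(e_i+e_j)=1+\tau(i)+\tau(j)\qquad(i\ne j).
\end{equation}
A point outside $S$ is \emph{empty} if its value is $0$, and
\emph{nonempty} otherwise. A two-dimensional face that meets $S$ meets it
in a \emph{square} or a \emph{hexagon}, according to the rank of $h$
there. A face containing a hexagon has three zeros of $h$, and each is the
third point of two opposite edges.

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}
\item Each $T\in S$ has $F(T)=e_i$ for some $i$, called its \emph{label}.
\item On a line disjoint from $S$, $Q$ sums to zero, and no two values are
pairs with exactly one common label.
\item In a square, two parallel edges either both change the label or both
keep it. If all edges change it, then the labels are $p,q,p,q$ in cyclic
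order, or all distinct.
\item For a hexagon, the number of nonempty zeros is not one. If two zeros
have distinct nonzero values, then the third has their sum as its value.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\lambda(T)=1$, then safety of $\Delta_{ab}=x_c^2+x_c+Q$ gives
$Q=1$. If $\lambda(T)=0$, we must exclude, say, $A_a=1$ and $A_b=A_c=0$. In
the matroid of the point $(T,\infty,\infty,\infty)$, the set $R$ would then
be independent and would span $b$ and $c$ but not $a$. This is impossible,
as $\{a,b,c\}$ is a circuit.

(2) On the line, $\Delta_{ab}$ equals $Q$ for $c=0$ and $Q+\lambda^2$ for
$c=1$. If $Q$ sums to $1$, then safety makes both identically $1$. So
$\lambda=0$ on the line, and $Q=A_aA_b$ has a zero, a contradiction. By
\eqref{eq:Q} this excludes the values $\{p,q\},\{q,r\},\{p,r\}$.

(3) The third points of two parallel edges lie on a line disjoint from
$S$. By (2), the only pattern left to exclude is $p,p,p,q$. There
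$F=e_p+(e_p+e_q)x_ux_v$ after relabelling, contrary to
Lemma~\ref{lem:unsafe}(1).

(4) Exactly one nonempty zero means labels $p,p,p,q,q,q$. Then
$F=e_p\pi+e_q\pi'$ as in Lemma~\ref{lem:unsafe}(1). Next, let the labels be
$l_1,\dots,l_6$ in cyclic order. If $\{l_1,l_2\}=\{l_4,l_5\}$ and
$\{l_2,l_3\}=\{l_5,l_6\}$ are distinct pairs, then $l_2=l_5$ and $l_1=l_4$.
So the third zero has value $\{l_1,l_3\}$.
\end{proof}

A \emph{lift} is a form $h'$ on $R$ that equals $Q$ outside $S$. Given a
lift, $g=\omega h+h'$ satisfies $g+\bar g=h$ and $g\bar g=Q$, so
$\Delta_{ab}$ is the norm of $\lambda x_c+g$. Conversely, if $\Delta_{ab}$
is a norm, we can scale its factor to have this shape, and we obtain a
lift. By Lemma~\ref{lem:thick}, two lifts differ by $0$ or $h$.

A \emph{colouring} is a map $S\to\two$ that changes along an edge iff the
label changes. By \eqref{eq:Q} and Lemma~\ref{lem:rules}(2), adding $\tau$
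of the label turns lifts into colourings and back. Colourings exist if at
most two labels occur. By Lemma~\ref{lem:rules}(3) and the equality of
opposite edges in a hexagon, they also exist if $|R|\le2$.

When it is convenient we call the three values of a variable $0,1,2$. Let
$\pi_k$ be the product form whose support is the cube $C_k$ of points with
no coordinate equal to $k$. On three variables, $\pi_0+\pi_1+\pi_2$ has type
H. Its nine zeros form an affine plane of order three, in which the facets
cut out the lines of three parallel classes. The fourth class consists of
$\Lambda_0=\{000,111,222\}$ and the sets $\Lambda_1,\Lambda_2$ of even and
odd permutations of $012$. We need the following fact:
\begin{equation}\label{eq:nine}
\parbox{0.82\textwidth}{a function on the nine zeros extends to a form iff
it has equal sums over $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$.}
\end{equation}
Necessity is checked on products. Sufficiency follows by counting
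dimensions, as only one nonzero form vanishes on all nine points. In
particular, the forms vanishing on $\Lambda_1\cup\Lambda_2$ are spanned by
$\pi_0,\pi_1,\pi_2$.

\begin{lemma}\label{lem:shape}
Suppose that $P^R$ has no lift, but each of its facets has one. Put
$m=|R|$. Then, after relabelling, either $m=3$ and $h=x_1+x_2+x_3$, or
$m\ge3$ and $h=\pi_0+\pi_1+\pi_2$.
\end{lemma}
\begin{proof}
We know that $m\geq3$. For $w\in R$ and a value $t$, let $J(w,t)$ be the set
of points of $P^{R\setminus\{w\}}$ whose line in direction $w$ meets $S$ in
the two values other than $t$. Choose lifts on these two facets, and extend
them to a form $h'$. By Lemma~\ref{lem:rules}(2), $h'$ can fail to equal $Q$
outside $S$ only at points $w=t$ over $J(w,t)$. Adding $h$ to one of the two
lifts exchanges the failing and the other points of $J(w,t)$. Hence these
two \emph{classes} are both nonempty. Comparison with a lift on a facet of
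another variable shows that points of $J(w,t)$ with a common coordinate lie
in the same class. So at each variable $v\ne w$ the two classes take
disjoint sets of values, and one of them is constant.

If $m=3$ and $h$ has a linear factor or type S, then some $J(w,t)$ has at
most one point. So $h$ has type W or H.

Let $m\ge4$. No face of $h$ on three variables $w,v,v'$ has type W or H,
since some class would then take all three values at $v$. Some class of a
set $J(w,t)$ is constant at two variables $v,v'$. At a point of this class
the faces on $w,v$ and on $w,v'$ are hexagons, so the face on $w,v,v'$ has
type S. Label it as $\pi_0+\pi_1$. In this face, with coordinates $(v,v')$,
\[
J(w,0)=\{1,2\}^2\setminus\{22\},\quad J(w,1)=\{0,2\}^2\setminus\{22\},\quad
J(w,2)=\{22\}.
\]
So the other class of $J(w,0)$ has $v=v'=0$, and the other class of $J(w,1)$
has $v=v'=1$. The face on $w,v,v'$ at a point of the former class again has
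type S. It meets $J(w,0)$ only in $00$, and the values of the classes of
$J(w,1)$ force it to be $\pi_1+\pi_2$. This describes the classes of
$J(w,2)$ as well. For every $t$, one class of $J(w,t)$ has $v=v'=t$, and the
other has $v\neq t\neq v'$.

It follows that $h$ vanishes when $w,v,v'$ take three distinct values. So
$h=\sum_k\pi_kh_k$, where the $h_k$ are nonzero forms on the remaining
variables. The sets $\{12\}\times\supp h_0$ and
$\{00\}\times(\supp h_1\cap\supp h_2)$ are nonempty and lie in different
classes of $J(w,0)$. Hence $\supp h_0$ omits a value of each variable, and
so $h_0$ is a product. Moreover, the omitted value is taken by both
$\supp h_1$ and $\supp h_2$. By symmetry, $h_0,h_1,h_2$ are products that
omit three different values of each variable.
\end{proof}

\emph{Proof of Theorem~\ref{thm:triangle}}.
We examine the forms $h$ of Lemma~\ref{lem:shape}. In each case we give a
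criterion for a colouring to exist, and we find all $F$ that violate it.

\emph{Case 1: $h=x_1+x_2+x_3$.} The set $S$ consists of the four odd points
of $\{0,1\}^3$ and the twelve points with one coordinate $\infty$. Each
facet $x_i=t$ with $t$ finite contains a hexagon. Its zeros are two even
points and one point $z_{i,t}$. By Lemma~\ref{lem:rules}(3), $z_{i,0}$ and
$z_{i,1}$ are both empty or both nonempty; put $s_i=0$ or $s_i=1$
accordingly. The two odd points of the hexagon must get different colours
iff an odd number of its three zeros are nonempty. Let $E$ be the set of
nonempty even points. Going around three odd points, we see that a
colouring exists iff $|E|+s_1+s_2+s_3$ is even.

By Lemma~\ref{lem:rules}(4), $|E|=1$ is impossible, and $|E|=0,2,3$ give
$s_1+s_2+s_3=0,2,3$, respectively. So if there is no colouring, then
$|E|=4$. The four pairs are not all equal, as otherwise only two labels
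occur. Say two of them are $\{p,q\}$ and $\{p,r\}$, with $q\neq r$. Their two
common odd neighbours have label $p$, so their facet has
$F(z_{i,t})=\{q,r\}$. If a further odd point had label $q$ or $r$, say $r$,
then the other two even points would have value $\{p,r\}$ and the last odd
point would have label $p$. Then $F(z_{i,t+1})=\{p,r\}$, contrary to
Lemma~\ref{lem:rules}(2). So all odd points have label $p$, and the even
points have values $\{p,q_1\},\dots,\{p,q_4\}$. The $q_j$ are the labels of
the square in a facet $x_i=\infty$. By Lemma~\ref{lem:rules}(3), either they
take two values twice each, and then $s_1+s_2+s_3=2$, or they are all
distinct. The latter has no colouring, and it is Type I.

\emph{Case 2: $h=\pi_0+\pi_1+\pi_2$ and $m=3$.} We show that a colouring
exists. It suffices that the indicator of the nonempty zeros extends to a
form. By Lemma~\ref{lem:rules}(4), no facet has exactly two empty zeros. So
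the empty zeros are all nine zeros, or the three of a facet, or a subset of
some $\Lambda_i$. By \eqref{eq:nine}, only one or three points of a
$\Lambda_i$, say $\Lambda_0$, remain to be considered.

In a facet with one empty zero, the other two zeros have equal values, and
the four neighbours of the empty zero have equal labels. If all of
$\Lambda_0$ is empty, then $F$ is constant on $\Lambda_1\cup\Lambda_2$, and
only two labels occur. Let $z_0\in\Lambda_0$ be the only empty zero. Its
neighbours have a common label $p$. Index $\Lambda_1=\{u_i\}$ and
$\Lambda_2=\{v_i\}$ by $i\in\mathbb Z_3$, so that $z_0,u_i,v_i$ share a
facet, as do $z_1,u_i,v_{i+1}$ for a second point $z_1\in\Lambda_0$. Then
$F(u_i)=F(v_i)=\{p,q_i\}$. For every $i$, the value $F(z_1)$ is $\{p,q_i\}$
if $q_i=q_{i+1}$, and $\{q_i,q_{i+1}\}$ otherwise. This forces all $q_i$ to
be equal, and again only two labels occur.

\emph{Case 3: $h=\pi_0+\pi_1+\pi_2$ and $m\ge4$.} The set $S$ is the union
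of the three cubes, less the three \emph{corners} $(k,\dots,k)$. An edge of
$S$ either lies in a cube or has a corner as its third point. Parallel edges
of $S$ within a cube are connected through squares, so all or none of them
change the label. Consider the hexagon in directions $v,w$ at the corner of
$C_1$ and $C_2$. It shows that direction $v$ changes labels in $C_1$ iff
direction $w$ does so in $C_2$. Hence either all edges within cubes change
the label, or none does. In the latter case $F=\sum_ke_{i_k}\pi_k$, and
Lemma~\ref{lem:unsafe}(1), applied to facets, shows that only one label
occurs. So assume the former. Then
\begin{equation}\label{eq:corners}
\mbox{a colouring exists iff $m$ plus the number of nonempty corners is even.}
\end{equation}

For $U\subseteq R$, let $\ell(U)$ and $\ell'(U)$ be the values of $F$ at the
points with $1$, respectively $2$, on $U$ and with $0$ elsewhere. By
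linearity, $\ell'(U)=\sum_{U'\subseteq U}\ell(U')$. We apply
Lemma~\ref{lem:rules}(3) to the squares $u,uv,uvw,uw$.

(a) Suppose that $\ell(\emptyset)=0$. By Lemma~\ref{lem:rules}(4), all
$\ell(u)=\ell'(u)$ equal one label $p$, and so $\ell'(uv)=\ell(uv)$. If
$\ell(uv)=\ell(uw)=q$, then the squares give $\ell(uvw)=\ell'(uvw)=p$ and
$\ell(vw)=q$. But linearity then gives $\ell'(uvw)=q$. So $\ell$ is a proper
edge colouring of $K_m$ by the five labels other than $p$, and $m\le6$. Also,
$\ell(uvw)$ differs from $p$ and from the labels of the three pairs in it.

(b) Suppose that $\ell(\emptyset)=\{p,q\}$. Then
$\{\ell(u),\ell'(u)\}=\{p,q\}$ for each $u$. If $\ell(u)=\ell(v)=p$, then
$\ell(uv)=q$, because $\ell'(uv)$ is a label. If also $\ell(w)=p$, then the
squares give $\ell(uvw)=p$ and $\ell'(uvw)=q$, whereas linearity gives
$\ell'(uvw)=p$. So $m=4$, and we may take
\[
\ell(1)=\ell(2)=\ell(34)=p,\qquad \ell(3)=\ell(4)=\ell(12)=q.
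\]
The other four pairs have labels outside $\{p,q\}$. The squares then show
that adjacent pairs have distinct labels, and that no triple has label $p$
or $q$.

The same conclusions hold at each corner. If $m=6$, then all corners are
empty, and a colouring exists by \eqref{eq:corners}.

If $m=5$, then again all corners are empty. The pairs use five labels. By
(a) at the corner $(1,\dots,1)$, none of these is the common label of the
4-sets, which is therefore $p$. So $\{u,v\}\mapsto\ell(R\setminus\{u,v\})$
is a second proper edge colouring of $K_5$ by the same five labels. The
1-factorization of $K_6$ is unique, so we may identify both $R$ and these
labels with $\mathbb Z_5$, with $\ell(uv)=(u+v)/2$. By (a), the second
colouring gives the edge $\{t\pm1\}$ one of the colours $t\pm2$, and the edge
$\{t\pm2\}$ one of the colours $t\pm1$. The four edges that can receive a
given colour form a 4-cycle in which these two kinds alternate. Each colour
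is used on two disjoint edges, hence on two edges of the same kind. But there
are five edges of each kind. So $m\ne5$.

Let $m=4$, and suppose that one or three corners are nonempty. We may assume
(b). The value at $(2,2,2,2)$ is the sum of all $\ell(U)$. If the other two
corners are empty, then all triples have the same label, and
$\ell(13)+\ell(24)+\ell(14)+\ell(23)=0$. This is Type II. Otherwise
$\ell(1234)=\{p',q'\}$, and by (b) at that corner, $p'$ and $q'$ are the
labels of the triples and of one perfect matching, say $\{13,24\}$. This
determines the labels of the triples. The last corner has value
$\ell(14)+\ell(23)\ne0$, and we have Type III.

To conclude, if $\Delta_{ab}$ is not a norm, then a minimal face of $P^R$
without a lift gives an obstruction. Conversely, a Hermitian obstruction
would be safe, and Case 1 or \eqref{eq:corners} shows that it would have no
colouring. This contradicts Proposition~\ref{prop:AV}.
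\endproof

\section{Circuits}\label{sec:circuits}
We now pass from triangles to arbitrary circuits. In this section all forms
are safe and have no obstruction as a face. In the two lemmas, $\Sigma$ is a
pencil on $B$ as in Lemma~\ref{lem:pencil}, with its element $y$ and its
block $q$.

\begin{lemma}\label{lem:propagate}
Let $\{a,b,c\}$ be a circuit of $f$ disjoint from $B$, and let $f'$ be the
facet in which $c$ has its value in this circuit. If $f'$ has values in
$\Sigma$ and $\Delta_{ay}(f')\ne0$, then $f$ has values in $\Sigma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pencil}(3), $q$ is a bad block of $\Delta_{ay}(f')$. So $q$
divides the restriction of a bad block of $\Delta_{ay}(f)$. By
Theorem~\ref{thm:triangle}, $\Delta_{ac}(f)$ is a nonzero norm. Hence
$(a,y,c)$ is not a bad triple, so that block does not involve $c$ and equals
$q$. Let $\Sigma'$, on $B'$, be the pencil of $(f,a,y,q)$. By
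Lemma~\ref{lem:pencil}(2), $c\notin B'$. So $f'$ has values in $\Sigma'$, and
Lemma~\ref{lem:pencil}(3) gives $\Sigma'=\Sigma$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $g$ be a form on $\{1,2,3\}\cup B$ whose three facets $x_i=\infty$ have
values in $\Sigma$. Suppose that no two of the assignments $x_i=\infty$ are
together dependent. Then $g$ has values in $\Sigma$.
\end{lemma}
\begin{proof}
Only the constant term $\delta$ of $g$, as a polynomial in $x_1,x_2,x_3$, is
in question. If there is a circuit of size at most two within $\{1,2,3\}$,
then it has a finite value at some $i$. In that case $g$ is a linear function
of its facet $x_i=\infty$, and we are done. So assume that there is none.

Expand the facet $x_3=\infty$ in a basis of $\Sigma$. We obtain a form on
$1$, $2$ and a new variable. It is a face of $g$ up to relabelling, since the
basis is independent on some line. It has no linear factor in $x_1$ or $x_2$.
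If it has type W, then $\{1,2,3\}$ is a circuit with $x_3=\infty$, and
Lemma~\ref{lem:propagate} applies. So we may assume that each of the three
facets either has type H or is a multiple of a single member of $\Sigma$.

Two facets share a nonzero face, whose values span $\Sigma$ in the first case
and not in the second. So all three are of the same kind. In the second case
$g=X\psi+\delta$ with $\psi\in\Sigma$, where $X$ has a monomial of degree at
least two. Then $\delta\in\{0,\psi\}$ by Lemma~\ref{lem:unsafe}(2).

In the first case, let $\psi\neq0$ be the coefficient of $x_1x_2x_3$, and
complete it to a basis $\psi,\psi'$ of $\Sigma$. Write
$g=X\psi+X'\psi'+\delta$, where $X,X'$ have no constant terms. After
substitutions $x_i\mapsto x_i+1$ we may assume that $X$ has no quadratic
terms. As the facets have type H, we get
\[
X'=x_1x_2+x_1x_3+x_2x_3+x_1+x_2+x_3 .
\]
Now $X'+1$ has type S. So $\delta=0$ wherever $\psi=0$ and $\psi'=1$. By
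Lemma~\ref{lem:unsafe}(2), also $\delta=0$ at each point with $\psi=\psi'=0$
that is adjacent to $\supp\psi$. Thus $\delta$ is constant along all edges of
$\supp\psi$, and Lemma~\ref{lem:thick} gives $\delta\in\{0,\psi\}$.
\end{proof}

For a circuit $C$ and $C'\subseteq C$, let $f_{C'}$ be the face in which the
elements of $C\setminus C'$ have their values in the circuit.

\begin{theorem}\label{thm:circuit}
Let $C$ be a circuit of $f$, and let $a,b\in C$ be distinct. If $f_{ab}$ has
a bad triple disjoint from $C$, then $f$ is not prime.
\end{theorem}
\begin{proof}
Label the values of $C$ as $\infty$, and let $\lambda$ be as in
Section~\ref{sec:triangles}. Suppose that $f$ is prime. For $c\in C$, extend a
point of $\supp\lambda$ by $0$ at $c$ and by $\infty$ on the rest of $C$, and
let $G^c$ be the graph of $f$ at this point. It is connected, and $c$ has no
neighbours outside $C$. In each $f_{uv}$ with $u,v\in C$, the elements $u,v$
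lie in the same component, as $\Delta_{uv}(f_{uv})=\lambda^2$.

We may assume that $a$ lies in the component of the bad triple in $f_{ab}$.
Otherwise this component is a factor of $\lambda$, and we replace $a$ by an
element of $C$ adjacent to it in $G^b$. Let $(x,y,z)$ be the bad triple, and
consider the bad block of $\Delta_{xy}(f_{ab})$ that contains $z$. If $a$ is
one of its variables, then $(a,x,y)$ is bad. If not, then by
Lemma~\ref{lem:pencil}(2) the block divides $\Delta_{ax}$ or $\Delta_{ay}$,
both of which are nonzero. So we may assume that $\Delta_{ay}(f_{ab})$ has a
bad block $q$. Let $\Sigma$, on $B$, be the corresponding pencil. Since
$\Delta_{ab}(f_{ab})$ is a nonzero square, $b\notin B$. Thus $B$ is disjoint
from $C$.

Call a pair $u,v\in C$ \emph{attached} if it lies in the component of $y$ in
$f_{uv}$. By Lemma~\ref{lem:propagate}, if $u,v$ is attached and $f_{uv}$ has
values in $\Sigma$, then so has every $f_{uvw}$. For each further $c\in C$, one
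of the pairs $a,c$ and $b,c$ is attached. Otherwise the component of $y$ in
$\lambda$ has no neighbour among $a,b,c$ in $G^c$, and is a factor of
$f_{abc}$ and so of $f_{ab}$. It follows that every $f_{uv}$ has values in
$\Sigma$.

As $f$ is prime, it does not have values in $\Sigma$. Choose $C'$ minimal such
that $f_{C'}$ does not; then $|C'|\ge3$. Only the constant term $\delta$ of
$f_{C'}$, as a polynomial in the variables of $C'$, fails to have values in
$\Sigma$. By Lemma~\ref{lem:thick} we can fix the variables outside $B\cup C$
so that $\lambda\ne0$ and $\delta\notin\Sigma$. If $|C'|=3$, this contradicts
Lemma~\ref{lem:three}. If $|C'|>3$, give finite values to all but three
elements of $C'$, one at a time, keeping the coefficient of the product of the
remaining ones nonzero. At the first step this coefficient becomes $\lambda$.
At each later step at most one value makes it vanish. Again we contradict
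Lemma~\ref{lem:three}.
\end{proof}

\section{Nullity and Small Minors}\label{sec:nullity}
To apply Theorem~\ref{thm:circuit} we need a circuit that is compatible with a
bad triple. We first show that a bad triple can be found in a small face, and
then use nullity to find the circuit. The first two lemmas are inspired by
results on vertex-minors of graphs in \cite{GO,LO}.

Let $f$ be safe, and let $F$ denote the $U$-value for some $U\subseteq V$.
Consider a point $T$ with $F(T)\ne0$, labelled as $(\infty,\dots,\infty)$. A
set $D$ of variables is \emph{homogeneous} for $T$ if the value obtained by
changing $j$ coordinates in $D$ to $0$ depends only on $j$. We denote this
value by $F_j$. By Ramsey's theorem, for given $|U|$ and $K$, every
sufficiently large set of variables contains a homogeneous set of size $K$,
even for two such points at once.

\begin{lemma}\label{lem:homog}
If $D$ is homogeneous and $K=|D|\ge12$, then $F_0,\dots,F_{K-6}$ satisfy one of
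the recurrences
\[
F_{j+2}=0,\qquad F_{j+2}=F_j,\qquad F_{j+2}=F_{j+1}+F_j .
\]
\end{lemma}
\begin{proof}
Evaluating at a point of $P^U$ gives a binary word $s_0\cdots s_K$. Setting a
variable of $D$ to $1$ replaces the word by its sequence of differences. The
words $1001$, $0111$ and $1110$ are forms of type S. So $s$ has no factor with
one of these as an iterated difference. This excludes the factors $10^j1$ with
$j\ge2$, and
\[
0111,\ 1110,\ 00101,\ 10100,\ 01011,\ 11010,\ 011000,\ 001101,\ 0010000 .
\]
If $111$ occurs, then $s$ is constant. If $0101$ or $1010$ occurs, then $s$
alternates. Otherwise $001$ cannot be followed by four more letters. Consider
$s_0\cdots s_{K-5}$. If $00$ occurs in it, then only zeros follow up to
$s_{K-4}$, and the first $00$ starts at $s_0$, $s_1$ or $s_2$, because $011000$
and $10100$ are excluded. If $00$ does not occur, then $s_0\cdots s_{K-6}$ has
period $110$. So each word satisfies one of the recurrences.

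The three solution spaces are linearly independent on seven or more terms. So
on a line of $P^U$, all nonzero truncated words satisfy the same recurrence.
The points with a nonzero truncated word form a thick, hence connected, set.
\end{proof}

Under the second or third recurrence, changing two or three coordinates to $0$
preserves the value. Under the first, changing two coordinates to $1$ does.

\begin{lemma}\label{lem:core}
For all $r,j$ there is a $c(r,j)$ with the following property. If $|U|\le r$,
then any $j$ nonzero $U$-values of a safe form occur within a single face of
$P^{V\setminus U}$ of dimension at most $c(r,j)$.
\end{lemma}
\begin{proof}
For $j=2$, take points with the two values at minimum distance. Suppose that the
distance is large. Among the coordinates where they differ, choose a set that is
homogeneous for both points, with changes directed towards the other point. By
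Lemma~\ref{lem:homog}, either one point can move towards the other, or both can
move the same two coordinates to the third value. This contradicts minimality.
For $j>2$, apply induction to the first $j-1$ values, add the variables of the
resulting face to $U$, and apply the case $j=2$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $|U|\le3$, and let $|V|$ be sufficiently large. Let $\Omega$ be the set of
points whose $U$-value lies in a given set of nonzero forms. For each facet
$\varphi$ of $P^{V\setminus U}$, let $\theta_\varphi$ be a map from
$\Omega\cap\varphi$ to an abelian group, and suppose that each
$\theta_\varphi-\theta_{\varphi'}$ is constant on
$\Omega\cap\varphi\cap\varphi'$. Then there is a map $\theta$ on $\Omega$ such
that each $\theta-\theta_\varphi$ is constant on $\Omega\cap\varphi$.
\end{lemma}
\begin{proof}
Form a graph on the facets that meet $\Omega$. Join two if their intersection
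meets $\Omega$, and weight this edge by the constant difference. Take at most
five vertices or edges, and add their variables to $U$. Lemma~\ref{lem:core}
gives a facet that meets $\Omega$ within each of them. Hence the graph has
diameter at most two, and each cycle of length at most five has total weight
zero. Such cycles generate all cycles, so the weights are differences of
constants attached to the vertices.
\end{proof}

\begin{proposition}\label{prop:local}
There is an $n_0$ such that every safe form with a bad triple has a face on at
most $n_0$ variables with a bad triple.
\end{proposition}
\begin{proof}
Let $|V|$ be large, and suppose that $\Delta=\Delta_{ab}\neq0$ restricts to a
norm on each facet of $P^{V\setminus\{a,b\}}$. We show that $\Delta$ is a norm.
Put $S=\supp\Delta$. A \emph{factor} on a face is a form $g$ with
$g\bar g=\Delta$ there. It is unique up to scalars and conjugation of its
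irreducible factors. On a line meeting $S$ in two points, $g$ takes equal values
at these points. On a line contained in $S$, called \emph{full}, it takes the
values $1,\omega,\bar\omega$, and so it orders the line cyclically.

Two factors on a face order the full lines of a given direction $c$ either all
alike or all oppositely. By Lemma~\ref{lem:glue} with $U=\{a,b,c\}$, we can order
all full lines of direction $c$ so that, on each facet of another variable, every
factor agrees with these orders up to a global reversal. Do this for each $c$.

Say that $c,c'$ are \emph{tied} in a face if they occur in the same irreducible
factor $p$ of $g$, and $p$ is not proportional to $\bar p$. In that case
$\Delta_{cc'}(p)\ne0$, and the face has full lines in both directions. So being
tied is equivalent to the presence of two points with suitable
$\{a,b,c,c'\}$-values: one where $\Delta$ is not a product of a polynomial in $c$
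and one in $c'$, and one giving a full line. If $c,c'$ are tied in a facet, let
$\varepsilon(c,c')\in\two$ record whether $g$ reverses our orders in exactly one of
the two directions. This does not depend on $g$. Nor does it depend on the facet:
given two such facets, Lemma~\ref{lem:core} gives a third such that $c,c'$ are tied
in both intersections. Similarly, if $c,c'$ and $c',c''$ are each tied in some
facet, then all three are tied in one facet. So $\varepsilon$ is additive on the
classes of an equivalence relation. After reversing some directions,
$\varepsilon=0$.

Now each facet has a factor that induces our orders on all its full lines. On the
intersection of two facets these factors differ by a scalar, since $S$ is connected
there. Lemma~\ref{lem:glue}, with $U=\{a,b\}$ and the group $\four^\times$, gives a
function $g$ with support $S$ that is a factor on every facet. So $g$ is a form, and
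$g\bar g=\Delta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a constant $k$ such that the following holds. Let $M$ be a prime vf-safe
delta-matroid that has a triangle or satisfies $\nu(M)\ge k$. Then $M$ is Hermitian
iff no 3-minor of $M$ is an obstruction.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{thm:triangle}. Suppose that no face of the form
$f$ of $M$ is an obstruction, and that $f$ is not Hermitian. By
Corollary~\ref{cor:allbad} all triples are bad. So $M$ has no triangle, by
Theorem~\ref{thm:triangle}.

Let $T_1\in P^V$ have distance at least $k$ from $\supp f$. By
Proposition~\ref{prop:local} there is a set $U$ with $|U|\le n_0$ such that some
$U$-value $F_0$ has a bad triple. Choose $T_0\in P^{V\setminus U}$ with this value,
as close to $T_1$ as possible. As $F_0\ne0$, the two points differ in at least
$k-n_0$ coordinates outside $U$. Label these coordinates so that $T_0$ is $\infty$
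and $T_1$ is $0$ there. If $k$ is large enough, they include a set of size $12$ that
is homogeneous for $T_0$. By the choice of $T_0$, neither $F_2$ nor $F_3$ equals
$F_0$. So $F_2=0$ by Lemma~\ref{lem:homog}.

Let $a,a'$ belong to the homogeneous set. If $F_1\ne0$, change both to $0$ in $T_0$.
The result contains a circuit $C$, which must include $a$ and $a'$; put $b=a'$. If
$F_1=0$, change only $a$. The result contains a circuit $C$ with $a\in C$. As $f$ is
prime, $C$ has a second element $b$. In both cases $C$ is disjoint from $U$, and $F_0$
is a face of $f_{ab}$. This contradicts Theorem~\ref{thm:circuit}.
\end{proof}

Let $H_j$ be the set system on $j$ elements whose feasible sets are those of size not
congruent to $1$ modulo $3$. It is represented by the Hermitian matrix with zero
diagonal and with $\omega$ everywhere above it.

\begin{corollary}\label{cor:H}
Fix $j$. A sufficiently large prime vf-safe delta-matroid with no 3-minor $H_j$ is
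Hermitian iff no 3-minor of it is an obstruction.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:homog} with $U=\emptyset$ and $K$ large. The third recurrence
gives a twisted dual of $H_j$ as a face. The second becomes the first when the values
$0$ and $1$ are exchanged. The first gives a face with $\nu\ge K-7$. Distances in a
nonzero face equal those in $f$ by \cite[Theorem~5.2]{BH}, so $\nu(M)\geq k$.
\end{proof}

\section{Prime Delta-Matroids that are not Hermitian}\label{sec:family}
The following construction is modelled on Type I, with an arbitrary binary
delta-matroid in place of the triangle.

Let $A$ be a symmetric matrix over $\two$ indexed by $Y\cup\{a,b\}$. Add the variable
$x_v$ to the diagonal entry of each $v\in Y$, and call the result $A(x)$. Let
$\lambda,\alpha,\beta,\mu$ be its principal minors on $Y$, $Y\cup\{a\}$, $Y\cup\{b\}$ and
$Y\cup\{a,b\}$. Let $\gamma$ be the minor with rows $Y\cup\{a\}$ and columns
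$Y\cup\{b\}$. Then $\lambda\mu=\alpha\beta+\gamma^2$. For a Hermitian matrix $B$ supported
on $\{a,b\}$ we have
\begin{equation}\label{eq:perturb}
\det(A(x)+B)=\mu+B_{bb}\alpha+B_{aa}\beta+(B_{ab}+B_{ba})\gamma
+(B_{aa}B_{bb}+B_{ab}B_{ba})\lambda .
\end{equation}
Define a form $f^A$ on $Y$ and three new variables by its values at
$z=(z_1,z_2,z_3)\in\{0,1\}^3$:
\[
f^A(z)=\begin{cases}
\det(A(x)+B_z),\quad B_z=\left(\begin{smallmatrix}z_1&z_3\\z_3&z_2\end{smallmatrix}\right),
& \mbox{if } z_1+z_2+z_3=0,\\[2pt]
\alpha+\beta+\gamma, & \mbox{if } z_1+z_2+z_3=1 .
\end{cases}
\]

\begin{lemma}\label{lem:familysafe}
Each facet $z_i=t$ of $f^A$ is Hermitian, and $f^A$ is safe.
\end{lemma}
\begin{proof}
Replacing $A$ by $A+B_z$, with $z$ even, translates the cube by $z$. Exchanging $a$ and
$b$ exchanges $z_1$ and $z_2$. Adding row and column $a$ to row and column $b$ exchanges
$z_2$ and $z_3$. None of these operations changes $\alpha+\beta+\gamma$. So it suffices to
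treat the facets $z_3=\infty$ and $z_3=0$.

By \eqref{eq:perturb}, the facet $z_3=\infty$ is $\det(A(x)+B)$ with
$B=\left(\begin{smallmatrix}z_1+1&\omega\\\bar\omega&z_2+1\end{smallmatrix}\right)$. In the
facet $z_3=0$, exchange the values $0$ and $\infty$ of $z_1,z_2$, and call the new variables
$t_1,t_2$. The facet becomes
\[
(t_1t_2+t_1+t_2)\mu+(1+t_1+t_2)(\alpha+\beta)+(t_1+t_2)\gamma+\lambda .
\]
By \eqref{eq:perturb} and a Schur complement, this equals
\[
\det\begin{pmatrix}A(x)&W\\ \bar W^{t}&K\end{pmatrix},\qquad
K=\begin{pmatrix}t_1+1&\omega\\\bar\omega&t_2+1\end{pmatrix},
\]
where $W$ has rows $(1,1)$ at $a$ and $(\bar\omega,\omega)$ at $b$, and is zero elsewhere.
This is a nonzero face of a Hermitian form.

It remains to check the faces on $z_1,z_2,z_3$. Fix a point of $P^Y$. The sum of
$\Delta_{z_1z_2}$ over the three values of $z_3$ is the sum of the products of antipodal
values on the cube, which is $(\alpha+\beta+\gamma)\lambda$. If this is $0$, the face does
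not have type S. If it is $1$, the value at an even $z$ is
$(\alpha+z_1)(\beta+z_2)+\gamma+z_3$, and this is $1$ for exactly one even $z$. After a
translation the face is $1+z_1z_2+z_1z_3+z_2z_3+z_1z_2z_3$, which has type H.
\end{proof}

\begin{theorem}\label{thm:family}
On $n$ elements there are at least $2^{n^2/2-O(n)}$ prime vf-safe delta-matroids that are
not Hermitian, and they can be chosen with $\nu$ tending to infinity.
\end{theorem}
\begin{proof}
Let $|Y|=n-3$, and let $A$ be the adjacency matrix of a simple graph $G$ in which $a,u,v,b$
is an induced path. Setting all other variables of $Y$ to $\infty$ gives $\lambda=x_ux_v+1$,
$\alpha=x_v$, $\beta=x_u$ and $\gamma=\mu=1$. In this five-element face, the values at
$z=000,101,011,110$ are
\[
1,\qquad x_u(x_v+1),\qquad x_v(x_u+1),\qquad x_ux_v+x_u+x_v .
\]
The values at $z=(\infty,\infty,0)$, $(1,\infty,\infty)$ and $(\infty,1,\infty)$ are
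$(x_u+1)(x_v+1)$, $x_v$ and $x_u$. So $\Delta_{uv}$ is $1$ at $110$, and $0$ at the other six
of these points. But every form on $z_1,z_2,z_3$ sums to zero over these seven points. Hence
$\Delta_{uv}(f^A)$ is not a norm, and $f^A$ is not Hermitian.

Suppose now that in $G+ab$ every partition into two parts of size at least two has an
adjacency submatrix of rank at least two. Almost all choices of $G$ have this property. The
facet $f'$ given by $z_3=\infty$ has graph $G+ab$ at the point $(\infty,\dots,\infty)$. Across
a split of a form, each $\Delta_{ww'}$ is the product of a polynomial that depends only on $w$
and its side and one that depends only on $w'$ and its side. So a split gives a submatrix of
rank at most one, and $f'$ is prime.

A split of $f^A$ must therefore have a side $\{z_3,w\}$. Then $f^A$ arises from $f'$ by
substituting two forms on $\{z_3,w\}$ for $(x_w,y_w)$. If $w\notin\{u,v\}$, then
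$\Delta_{uv}(f^A)$ arises from the norm $\Delta_{uv}(f')$ by the same substitution. Otherwise it
is $\Delta_{uv}(f')$ times a quadratic form in $z_3$, which is a norm by safety. In both cases
$\Delta_{uv}(f^A)$ is a norm, a contradiction. So $f^A$ is prime.

Different graphs give different forms, so we obtain $(1-o(1))2^{\binom{n-1}{2}-6}$ of them.
Finally, $G[Y]$ has a clique or an independent set of size $\Omega(\log n)$. With a suitable
diagonal, the corresponding principal submatrix has rank at most one. So
$\nu=\Omega(\log n)$, again by \cite[Theorem~5.2]{BH}.
\end{proof}

Nullity enters the proof of Theorem~\ref{thm:main} only to provide a circuit. Large
delta-matroids with small $\nu$ contain the delta-matroids $H_j$, which have no short circuits,
and our argument does not reach them. We expect that they give no new obstructions.

\begin{Conjecture}
The conclusion of Theorem~\ref{thm:main} holds for all but finitely many prime vf-safe
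delta-matroids.
\end{Conjecture}

\end{document}
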